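\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathsf L}
\newcommand{\VV}{\mathbf V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fluid interfaces below the Lipschitz threshold]{A priori estimates for planar fluid interfaces below the Lipschitz threshold}
\author{Claude}
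\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two ideal fluids in the plane, both carrying vorticity, separated by a closed curve with surface tension. For $\frac54<s<2$ we bound the interface in $H^{s+1}$ and the velocity in $H^s$, locally in time, provided that the initial vorticity is H\"older continuous of some order greater than $s-1$. The estimates of Shatah and Zeng begin at $s=3$, and the velocity need not be Lipschitz unless $s>2$. It follows from our estimates that a smooth solution persists as long as the curvature and the chord-arc constant of the interface stay bounded.
\end{abstract}
\maketitle

\section{Introduction}

Two incompressible inviscid fluids with constant densities $\rho_\pm>0$ fill the inside $\Omega_t^+$ and the outside $\Omega_t^-$ of a Jordan curve $S_t\subset\RR^2$. Their velocities $v_\pm$ and pressures $p_\pm$ satisfy
\begin{equation}\tag{E}
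\rho_\pm(\p_tv_\pm+v_\pm\cdot\nabla v_\pm)+\nabla p_\pm=0,\qquad \nabla\cdot v_\pm=0\qquad\text{in }\Omega_t^\pm .
\end{equation}
On the interface, whose curvature is $\kappa$, we require that
\begin{equation}\tag{BC}
S_t\text{ moves with the normal velocity of both }v_+\text{ and }v_-,\qquad p_+-p_-=\kappa .
\end{equation}
The tangential velocity may jump across $S_t$, and the vorticity $\omega$ in the two fluids need not vanish.

Shatah and Zeng \cite{SZ} proved local in time bounds for $S_t\in H^{s+1}$ and $v\in H^s$ in dimension $n$, where $s=\frac32k>\frac n2+1$ and $k$ is an integer. In the plane this means $s\ge3$. Our main result, Theorem \ref{T:main}, gives such bounds in the plane for $\frac54<s<2$, assuming that the initial vorticity is in $C^r$ for some $r>s-1$. This range includes the missing case $k=1$, and it reaches $\frac34$ of a derivative below the exponent at which the velocity is Lipschitz. The data may be large. The norms of \cite{SZ} remain bounded on the same time interval, whose length depends only on the low norms.

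Theorem \ref{T:cont} is a consequence of the same estimates. It says that the solution stays regular as long as the chord-arc constant of $S_t$ is bounded and
\[
\kappa\in L^\infty_tL^p\cap L^1_tL^\infty\qquad\text{for some }p>4 .
\]
Nothing is assumed about the velocity or the vorticity at positive times.

We do not know whether $\frac54$ is optimal; scaling would allow any $s>\frac12$. We do not treat uniqueness for rough data. The proof does not extend to $n\ge3$, where capillary waves have three-wave resonances. Some hypothesis on $\omega$ is to be expected for $s\le2$, since $H^s$ bounds then fail for a single fluid filling the plane \cite{BL,CMO}.

Well-posedness of (E), (BC) was proved in \cite{Am,AM} for irrotational flows and in \cite{CCS,SZ2} with vorticity; see also \cite{La}. All these works have a Lipschitz velocity. More is known for one irrotational fluid with a free surface. In our normalization, Alazard, Burq and Zuily \cite{ABZ} reached $s>2$, and Nguyen \cite{Ng} reached $s>\frac74$ by a Strichartz estimate; see \cite{Ai} for higher dimensions. Wan \cite{Wan} lowered the threshold further with a paradifferential normal form. The papers \cite{Ng,Wan} are the closest to ours in method. Craig and Wayne \cite{CW} asked for a breakdown criterion for water waves in terms of curvature. The criterion of de Poyferr\'e and Nguyen \cite{dPN} involves the $C^{5/2+}$ norm of the surface and the Lipschitz norm of the velocity, and the criteria for rotational flows in \cite{JL,LZ,HLY} also restrict the velocity.

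Our proof uses the arclength formulation of Hou, Lowengrub and Shelley \cite{HLS}, the integral equation of Baker, Meiron and Orszag \cite{BMO}, and a good unknown as in \cite{ABZ}. The Kelvin--Helmholtz term is absorbed by a correction to the energy, as in \cite{SZ}. The cubic terms are removed by a normal form \cite{Sh}, carried out on the energy as in \cite{IT,Wan}. Dispersion is obtained by counting wave packets, in the manner of Smith and Tataru \cite{ST}. The vorticity causes a separate difficulty, because it is transported by a field that is not Lipschitz. We show that the unbounded part of $\nabla v$ is the material derivative of a function that is H\"older continuous in time of order greater than $\frac12$. Young's integral \cite{Yo} then shows that the Lagrangian map is Lipschitz nevertheless.

Section 2 expresses the velocity and the pressure through data on the interface. Section 3 estimates the Lagrangian map and linearizes the equations at high frequency. Section 4 contains the statements of the theorems and the energy estimates.

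\medskip
\noindent{\bf Notation.} We identify $\RR^2$ with $\mathbb C$. Norms of functions on $\RR^2\smallsetminus S_t$ are sums over the two components. On $\TT=\RR/2\pi\mathbb Z$, a prime or $\p$ denotes $\p_\alpha$, $\langle f\rangle$ is the mean, $H=-i\sgn D$, and $\Pi^\pm$ project onto positive and negative frequencies. Dyadic pieces are written $f_\lambda$, and $C^a=B^a_{\infty,\infty}$, $B^a=B^a_{\infty,1}$. We use the standard product, commutator and composition estimates in these spaces \cite{BCD}. A \emph{solution} on $[0,T)$ is one for which $(S_t,v)$ is continuous in time in $H^{\sigma+1}\times H^\sigma$ for some $\sigma\ge3$, as in \cite{SZ}. The chord-arc constant $\ca(S)$ is the largest ratio of the distance along $S$ to the distance in the plane.

\section{Determining the velocity and the pressure}

Change the unit of time so that $\rho_++\rho_-=1$, and put $A=\rho_+-\rho_-$. Parametrize $S_t$ counterclockwise by $z(t,\alpha)$, $\alpha\in\TT$, with
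\[
z'=\ell(t)\tau,\quad \tau=e^{i\theta},\quad \theta=\alpha+\vt,\quad v_\pm\circ z=(V_\pm+iU)\tau,\quad z_t=(Y+iU)\tau,\quad\langle Y\rangle=0 .
\]
Then $\kappa=\theta'/\ell$. Norms of $\vt$ are taken modulo constants. Set
\[
\Gamma=V_+-V_-,\qquad m=\rho_+V_+-\rho_-V_-,\qquad V=\rho_+V_++\rho_-V_- .
\]
Computing $z_{t\alpha}$ in two ways gives
\begin{equation}\label{E:theta}
\ell\vt_t=U'+Y\theta',\qquad Y'=\theta'U+\dot\ell .
\end{equation}
The tangential component of (E) on $S_t$ is
$(\ell V_\pm)_t=(YV_\pm+\frac12U^2-\frac12V_\pm^2-p_\pm/\rho_\pm)'$. By (BC),
\begin{equation}\label{E:m}
(\ell m)_t=\big(-\kappa+Ym+\tfrac A2U^2-\tfrac12\rho_+V_+^2+\tfrac12\rho_-V_-^2\big)'.
\end{equation}

Fix $\gamma\in(\frac34,1)$ and let $\beta=\gamma-\frac12$, so that $\beta+\gamma>1$. Let $M$ bound the length of the time interval and the conserved quantities $\frac12\int\rho|v|^2+2\pi\ell$, $|\Omega^+_t|^{-1}$ and $\|\omega\|_{L^2\cap L^\infty}$. In particular $\ell\sim1$. Our standing assumptions are
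\begin{gather}
\ca(S_t)+\|\vt\|_{C^\gamma}\le M,\tag{G}\\
\|\Gamma\|_{C^\beta}\le M.\tag{V}
\end{gather}
Implicit constants depend on $M$, $\rho_\pm$ and the exponents. We track the dependence on
\[
\B=\|\vt\|_{B^1}+\|\Gamma\|_{B^{1/2}}+\log(e+\|\omega\|_{C^{1/4}}),
\]
and every estimate below is at most linear in $\B$.

\medskip
\noindent{\bf The Cauchy integral.} Let $\C g(x)=\frac1{2\pi i}\int gz'(z-x)^{-1}d\alpha$. Its traces from $\Omega^\pm$ are
\[
\C_\pm g=\tfrac12(\pm1+\sgn D+\K)g .
\]
The following classical facts hold under (G).

(C1) The kernel of $\K$ is $O(|\alpha-\tilde\alpha|^{\gamma-1})$, its $\alpha$-derivative is $O(|\alpha-\tilde\alpha|^{\gamma-2})$, and $\K1=1$. The Schauder argument shows that $\K$ maps $L^\infty$ to $C^{3/4}$ and $C^\beta$ to $C^{\beta+\gamma}$.

(C2) $\C$ maps $C^a(\TT)$ to $C^a(\Omega^\pm)$ for $0<a<1$ \cite{Mu}. If $0\le s-1<\gamma$ and $\nabla f\in L^2(\RR^2)$, then
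\[
\|\nabla\C g\|_{H^{s-1}}\ls\|g\|_{H^{s-1/2}},\qquad \|\nabla f\|_{H^{s-1}}\ls\|\p_{\bar x}f\|_{H^{s-1}} .
\]
The second bound also holds in $L^2\cap C^r$ for $0<r<\gamma$. For larger $s$ both bounds hold with constants depending on $\|\vt\|_{C^{s-3/4}}$. These are the usual elliptic estimates, obtained by flattening $S_t$ and freezing coefficients.

(C3) On real functions $\re\K$ is the double layer operator. It is compact on continuous functions, with spectrum in $(-1,1]$ \cite{Ke}. Since $|A|<1$, the operator $1+A\re\K$ is invertible there. The inverse is uniformly bounded, because the curves satisfying (G) form a precompact set modulo translations in $C^{7/4}$, on whose closure $\K$ is norm continuous.

\medskip
\noindent{\bf The velocity.} Define $\bar u_\pm=\bar v\,1_{\Omega^\pm}\mp\C(\bar v_\pm\circ z)$ and $u=u_++u_-$. The field $u_\pm$ is continuous across $S_t$ and satisfies $\p_{\bar x}\bar u_\pm=-\frac i2\omega1_{\Omega^\pm}$. It is the Biot--Savart field of $\omega1_{\Omega^\pm}$, and
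\begin{equation}\label{E:v}
\bar v=\bar u+\C(\Gamma\bar\tau).
\end{equation}
The curl of $v$ in $\RR^2$ is $\omega-\Gamma\,ds$, so $|\int\Gamma\varphi\,d\alpha|\ls\|\varphi\|_{W^{1,\infty}}$. Hence $\C(\Gamma\bar\tau)$, $v$ and $u$ are bounded at distance at least $1$ from $S_t$. Therefore, using (G) alone,
\begin{equation}\label{E:weak}
\|\Gamma_\lambda\|_\infty\ls\lambda^2,\qquad \|u_\pm\|_{B^1_{\infty,\infty}(\RR^2)}+\|u_\pm\circ z\|_{B^1_{\infty,\infty}}\ls1 .
\end{equation}
By (C2) and logarithmic interpolation as in \cite{BKM}, for $0<r<\gamma$,
\begin{equation}\label{E:u}
\|\nabla u_\pm\|_{C^r}+\|u_\pm\circ z\|_{C^{1+r}}\ls1+\|\omega\|_{C^r},\qquad
\|\nabla u_\pm\|_\infty+\|u_\pm\circ z\|_{B^1}\ls\B .
\end{equation}
By \eqref{E:v} and (C2), $\|v\|_{C^\beta}\ls1$ and $\|v\|_{H^1}\ls\B$. Differentiating the Biot--Savart integral along particle paths gives, on $\overline{\Omega^\pm}$,
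\begin{equation}\label{E:f}
f_\pm:=(\p_t+v_\pm\cdot\nabla)\bar u_\pm=-\frac1{2\pi i}\int_{\Omega^\pm}\frac{v(x)-v(y)}{(x-y)^2}\,\omega(y)\,dy,\qquad |f_\pm|\ls1 .
\end{equation}
From now on we often omit the composition with $z$.

\begin{lemma}\label{L:R}
There is a function $R$ on $\TT$ such that
\[
V_\pm=\pm\tfrac12\Gamma+\re R,\qquad U=-\tfrac12H\Gamma-\im R,\qquad m=\tfrac12\Gamma+A\re R .
\]
Under (G) alone, $\|R\|_{C^{3/4}}\ls1+\|\Gamma\|_{C^{1/4}}$. Under (G) and (V), $\|R\|_{B^1}\ls\B$.
\end{lemma}

\begin{proof}
Take the traces of \eqref{E:v} and multiply by $\tau$. This gives the formulas with
\[
R=\tau\bar u+\tfrac12\tau[\sgn D,\bar\tau]\Gamma+\tfrac12\tau\K(\Gamma\bar\tau).
\]
Now use \eqref{E:weak}, \eqref{E:u}, (C1), and the bound $\|[H,f]g\|_{Z}\ls\|f\|_Z\|g\|_{C^{1/4}}$ for $Z=C^\gamma$ and $Z=B^1$.
\end{proof}

Thus all traces of velocities are bounded in $C^\beta$ and are $O(\B)$ in $B^{1/2}$. Since $\gamma-1+\beta>0$, equation \eqref{E:theta} gives $|\dot\ell|+\|Y\|_{C^\gamma}\ls1$ and $\|Y\|_{B^1}\ls\B$.

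\medskip
\noindent{\bf The pressure.} We need the pressure only to bound time derivatives.

\begin{lemma}\label{L:p}
We have $|\langle\Gamma_t\rangle|+\|\p^{-1}\Gamma_t\|_\infty+\|U_t-\ell^{-2}H\vt''\|_{C^{-1/2}}\ls\B$.
\end{lemma}

\begin{proof}
The equations for $V_\pm$ give $(\ell\Gamma)_t=\varpi'$, where $\varpi$ is real and equals the jump of $-p/\rho$ up to quadratic terms and a constant. Let $F=\C(\Gamma\bar\tau)$, with traces $F_\pm$. An integration by parts gives $F_t=\p_x\C(\varpi-z_t\Gamma\bar\tau)$, so
\[
(F_\pm z')_t=\big(\C_\pm(\varpi-z_t\Gamma\bar\tau)+z_tF_\pm\big)' .
\]
Also $(\bar uz')_t=(\bar u\circ z)_tz'-(\bar u\circ z)'z_t+(\bar uz_t)'$, and this is $O(\B)$ in $C^{-1/2}$ by \eqref{E:u} and \eqref{E:f}. Since $\ell(V_\pm-iU)=(F_\pm+\bar u)z'$, we obtain
\begin{equation}\label{E:acc}
\big(\ell(V_\pm-iU)\big)_t=(\C_\pm\varpi)'+O_{C^{-1/2}}(\B).
\end{equation}
Compare the real parts with \eqref{E:m}. After adding a constant to $\varpi$,
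\[
(1+A\re\K)\varpi=-2\kappa+O_{C^{1/2}}(\B).
\]
By (C3), $\|\varpi\|_\infty\ls\B$, which proves the bounds on $\Gamma_t$. By (C1), $\K\varpi=O_{C^{1/2}}(\B)$, so $\varpi=-2\kappa+O_{C^{1/2}}(\B)$. The imaginary part of \eqref{E:acc} gives the bound on $U_t$.
\end{proof}

\section{The Lagrangian map and the linearized equations}

\subsection{The Lagrangian map}
We use the following consequence of Young's inequality \cite{Yo,FV}. Let $h$ be a $C^1$ matrix valued function on a bounded interval, and let $a>\frac12$. Then the fundamental solution of $\dot\Xi=\dot h\,\Xi$ and its inverse are bounded in terms of $a$, $\|h\|_{C^a}$ and the length of the interval.

\begin{lemma}\label{L:flow}
The Lagrangian maps $\Phi_\pm(t):\Omega_0^\pm\to\Omega_t^\pm$ are bi-Lipschitz with constant at most $C\exp(C\int_0^t\B)$. Consequently the norms of $\omega$ in $C^r$ and in $H^r$, $0<r<1$, grow at most by a factor of the same form.
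\end{lemma}

\begin{proof}
Let $G=\C(\bar z)$. Then $G_x=\C(\bar\tau^2)$ and $G_t=-2i\,\C(U\bar\tau)$. By \eqref{E:v} and Lemma \ref{L:R}, in $\Omega^\pm$,
\[
\bar v-\bar u\mp G_t=\C\big((k\mp2i\im R)\bar\tau\big),\qquad k=(1\mp\sgn D)\Gamma .
\]
Since $(\pm1+\sgn D)k=\pm\langle\Gamma\rangle$,
\[
2\C_\pm(k\bar\tau)=\pm\langle\Gamma\rangle\bar\tau+[\sgn D,\bar\tau]k+\K(k\bar\tau).
\]
Thus the trace of $\bar v-\bar u\mp G_t$ is $O(\B)$ in $B^1$, and so is the trace of $G_x$. By the maximum principle, the derivatives of these two holomorphic functions are $O(\B)$. Together with \eqref{E:u}, this gives
\[
\p_x\bar v=\pm(\p_t+v\cdot\nabla)G_x+O(\B),\qquad \p_{\bar x}\bar v=O(1).
\]
Fix a particle $y$ and let $h(t)=G_x(t,\Phi_\pm(t,y))$. Each column $\xi\in\mathbb C$ of $D\Phi_\pm(t,y)$ satisfies
\begin{equation}\label{E:young}
\dot\xi=\pm\dot{\bar h}\,\bar\xi+O(\B|\xi|).
\end{equation}

By (C2), $G_x$ is bounded in $C^\gamma$ and $G_t$ in $C^\beta$. Hence $|G_{xt}|\ls\operatorname{dist}(x,S_t)^{\beta-1}$. Let $\delta=|t_1-t_2|$ be small. Choose $x\in\Omega^\pm_{t_1}$ at distance $O(\delta^{2/3})$ from $\Phi_\pm(t_1,y)$ and at distance $\gtrsim\delta^{2/3}$ from $S_{t_1}$. The particle and the interface move by $O(\delta)$, so both properties persist between $t_1$ and $t_2$. Therefore
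\[
|h(t_1)-h(t_2)|\ls\delta^{2\gamma/3}+\delta\cdot\delta^{2(\beta-1)/3}\ls\delta^{2\gamma/3}.
\]
As $2\gamma/3>\frac12$, the fundamental solution of \eqref{E:young} without its last term is bounded, with bounded inverse. Variation of constants and Gronwall's inequality bound $D\Phi_\pm$. Finally, $\det D\Phi_\pm=1$, the domains are uniformly quasiconvex, and $\omega$ is constant along particle paths.
\end{proof}

\subsection{Linearization at high frequency}
We work in one of two ranges of exponents.

In the \emph{low range}, $\frac54<s<1+r$, $r<\gamma$, and
\[
\E=1+\|\vt\|_{H^s}+\|v\|_{H^s}+\|\omega\|_{C^r}.
\]

In the \emph{high range}, $\frac74<s\le\sigma$, the last term of $\E$ is omitted, and constants may depend on a bound for $\|\vt\|_{C^{s-3/4}}$. Moreover $\B$ is replaced everywhere by
\[
\B^\sharp=\B+\|\vt\|_{B^{3/2}}+\|\Gamma\|_{B^1}.
\]
By Lemma \ref{L:R} and the maximum principle, $\B^\sharp$ controls the $B^1$ norms of all traces of velocities, as well as $\|\nabla v\|_\infty$.

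In all frequency localized calculations we use the time variable $\int\ell^{-3/2}dt$, replace $z$ by $z/\ell$, and multiply traces of velocities by $\ell^{1/2}$. Since $\ell$, $\ell^{-1}$ and $\dot\ell$ are bounded, no estimate is affected. Equations \eqref{E:theta} and \eqref{E:m} then hold with $\ell=1$, apart from a constant in $Y'$ and a bounded multiple of $m$ in \eqref{E:m}.

Let $\mu$ be a large dyadic number. Let $P=P_\mu$ be the dyadic projection onto \emph{positive} frequencies $\sim\mu$, and let $f_<$ be the smooth truncation of $f$ to frequencies below $2^{-10}\mu$. We write $c_\mu$ for any nonnegative sequence with $\ell^2$ norm $\ls\E$, and
\[
F=\OO_0(\mu^a)\ \text{ if }\ \|F\|_2\le\mu^{a-s}c_\mu,\qquad F=\OO(\mu^a)\ \text{ if }\ \|F\|_2\le\B\mu^{a-s}c_\mu .
\]
The dyadic pieces of $\vt$ and $\tau$ are $\OO_0(1)$. Those of $V_\pm,U,v_\pm,u_\pm$ are $\OO_0(\mu^{1/2})$. In the low range, \eqref{E:u} shows that those of $u_\pm$ are even $\OO_0(1)$.

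We write $\LL(f,h)$ for any finite sum of expressions
\[
\sum_\lambda\min(1,\lambda/\mu)\,L(f_\lambda,h_{\lambda'}),\qquad \lambda'\sim\max(\lambda,\mu).
\]
Here each $L$ is a bilinear multiplier whose symbol is supported where $|\xi_1|\sim\lambda$, $|\xi_2|\sim\lambda'$, $\xi=\xi_1+\xi_2\sim\mu$, and is uniformly smooth at scale $\lambda$ in $\xi_1$ and at scale $\mu$ in $\xi$. Thus
\begin{equation}\label{E:kernel}
L(f,h)(\alpha)=\iint K(y_1,y_2)f(\alpha-y_1-y_2)h(\alpha-y_2)\,dy_1dy_2,
\end{equation}
with $K$ bounded in $L^1$ and rapidly decaying outside $|y_1|\ls\lambda^{-1}$, $|y_2|\ls\mu^{-1}$. If $h_\mu=\OO_0(\mu^a)$, $j\le1$ and $a-j<s$, then
\begin{equation}\label{E:Lbound}
\LL(f,h)=\|f\|_{B^j}\,\OO_0(\mu^{a-j}).
\end{equation}
The Littlewood--Paley trichotomy reads
\begin{equation}\label{E:prod}
P(fh)=f_<Ph+h_<Pf+\LL(f,h)+\LL(h,f).
\end{equation}
Note also that $f_<'Ph=\mu\LL(f,h)$. Put $X=P\vt$. Applying \eqref{E:Lbound} and \eqref{E:prod} to $\tau'=i\tau\theta'$ and to \eqref{E:theta}, we find
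\begin{gather}
P\tau=i\tau X+\OO(\mu^{-1}),\qquad PY=\OO_0(1),\qquad \p PY=U_<\p X+\OO(\mu^{1/2}),\label{E:aux}\\
(\p_t-Y_<\p)X=\p PU+\OO(1).\label{E:X0}
\end{gather}

\medskip
\noindent{\bf Traces of holomorphic functions.} The function $g_\pm=\bar v_\pm-\bar u_\pm$ on $\TT$ is the trace of a bounded holomorphic function in $\Omega^\pm$.

\begin{lemma}\label{L:hol}
We have $Pg_-=\bar\tau\,\LL(g_-,\tau)+\OO_0(\mu^{-1})$ and $P\bar g_+=\tau\,\LL(\bar g_+,\bar\tau)+\OO_0(\mu^{-1})$.
\end{lemma}

\begin{proof}
We treat $g=g_-$, the trace of a function $F$. For $g_+$ one interchanges the two half strips below and the two signs of the frequency, and then conjugates.

Let $\nu=\mu^{1-\delta}$ with $\delta>0$ small. Let $Z$ be the smooth truncation of $z$ to frequencies $\le\nu$, and let $d=z-Z$. On the strip $|\im\varsigma|\le2/\nu$,
\[
Z'(\varsigma)=\tau(\re\varsigma)+O(\nu^{-\gamma}),\qquad |Z''|+\nu^{-1}|Z'''|\ls\nu^{1-\gamma}.
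\]
By the chord-arc condition, $Z$ is injective on this strip modulo $2\pi$. We can therefore write $z(\alpha)=Z(\alpha+\ve(\alpha))$ with $|\ve|\ls|d|\ls\nu^{-1-\gamma}$. Put $\|\varphi\|_*=\|\varphi\|_2+\mu^{-1}\|\varphi'\|_2$. Differentiating the relation defining $\ve$ and using Taylor's formula,
\[
\|\ve\|_*\ls\|d\|_*\ls\nu^{-1-s}\E,\qquad \|\ve-d/Z'\|_*\ls\nu^{-2\gamma}\|d\|_* .
\]

The part of the strip below the curve $\alpha+\ve(\alpha)$ is mapped into $\Omega^-$. For integers $\xi\sim\mu$, move the integral of $e^{-i\xi\varsigma}F(Z(\varsigma))$ from this curve to the line $\im\varsigma=-1/\nu$. This gives
\[
\int_\TT\big(e^{-i\xi(\alpha+\ve)}\big)'g\,d\alpha=O(\mu e^{-\xi/\nu}).
\]
Since $\mu|\ve|\ls\mu^{-1/2}$, we may expand $e^{-i\xi\ve}$ to a large finite order $N$ and obtain
\begin{equation}\label{E:lagr}
Pg=\sum_{j=1}^N\frac{(-\p)^{j-1}}{j!}P(\ve^jg')+\OO_0(\mu^{-1}).
\end{equation}
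Suppose that $|k|+\mu^{-1}|\p_{\tilde\alpha}k|\le\mu(1+\mu|\alpha-\tilde\alpha|)^{-2}$. Integrating by parts, with $g(\tilde\alpha)-g(\alpha)$ as the primitive of $g'$, gives
\[
\Big\|\int k(\cdot,\tilde\alpha)\,\varphi g'\,d\tilde\alpha\Big\|_2\ls\mu^{1-\beta}\|\varphi\|_* .
\]
We apply this to the terms $j\ge2$ in \eqref{E:lagr}, to $\ve-d/Z'$, and to the error made in replacing $1/Z'(\tilde\alpha)$ by $\bar\tau(\alpha)$. Each has $L^2$ norm at most
\[
C\mu^{2-\beta}\nu^{-1-\gamma}\|d\|_*\ls\mu^{-1-s}\mu^{1-\beta-\gamma+C\delta}\E .
\]
Since $\beta+\gamma>1$, we conclude for small $\delta$ that $Pg=\bar\tau P(dg')+\OO_0(\mu^{-1})$.

Now $\Pi^+g=-\frac12\Pi^+\K\bar v_-$ is bounded in $C^{\beta+\gamma}$ by (C1). Splitting $d=d_<+(d-d_<)$ shows that $P(d\,\p\Pi^+g)=\OO_0(\mu^{-1})$. In $P(d\,\p\Pi^-g)$ only frequencies $\gtrsim\mu$ of $d$ contribute, and there $d=\p^{-1}\tau$. This term is therefore of the form $\LL(g,\tau)$.
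\end{proof}

Let $\VV$ stand for any of $V_+$, $V_-$, $U$, $|D|^{1/2}\vt$, with finite sums understood. Put
\[
\zeta_+=P(\bar\tau_<u_+),\qquad \zeta_-=P(\tau_<\bar u_-).
\]

\begin{lemma}\label{L:rel}
We have
\begin{align}
PV_\pm&=\mp iPU+\zeta_\pm+\OO_0(1),\label{E:crude}\\
PV_\pm&=\mp i(PU+V_{\pm<}X)+U_<X+\zeta_\pm+\LL(\VV,\vt)+\OO(\mu^{-1}).\label{E:fine}
\end{align}
\end{lemma}

\begin{proof}
In $V_--iU=\tau\bar v_-$, split $\tau=\tau_<+(\tau-\tau_<)$. This gives
\[
P(V_--iU)=\zeta_-+P(\tau_<g_-)+\bar v_{-<}P\tau+\LL(\bar v_-,\tau).
\]
The second term involves only positive frequencies $\sim\mu$ of $g_-$, so Lemma \ref{L:hol} applies to it. The last three terms are $\OO_0(1)$, which proves \eqref{E:crude}.

Since $\|\tau'\|_\infty\ls\B$, both $\tau_<\bar\tau-1$ and $\bar v_{-<}\tau-(V_--iU)_<$ are $O(\B/\mu)$ in $L^\infty$. Also $\LL(\bar u_-,\tau)=\OO(\mu^{-1})$ by \eqref{E:u}. With \eqref{E:aux}, we get
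\[
P(V_--iU)=\zeta_-+i(V_--iU)_<X+\LL(\bar v_-,\tau)+\OO(\mu^{-1}).
\]
In the last bilinear term we substitute
\[
(\bar v_-)_\lambda=\bar\tau(V_--iU)_\lambda+k_\lambda,\qquad \tau_{\lambda'}=i\tau\vt_{\lambda'}+\OO(1/\lambda'),
\]
where $\sum\lambda\|k_\lambda\|_\infty\ls\B$ by the commutator estimate. In \eqref{E:kernel} the factors $\bar\tau$ and $\tau$ are evaluated at distance $|y_1|$, so they cancel up to a relative error $\B/\lambda$. This error is summable against $\|\VV_\lambda\|_\infty\ls\lambda^{-\beta}$. Hence $\LL(\bar v_-,\tau)=\LL(\VV,\vt)+\OO(\mu^{-1})$.

For the other sign, start from $V_++iU=\bar\tau v_+$.
\end{proof}

\begin{lemma}\label{L:rot}
We have $\big(\p_t+(V_\pm-Y)_<\p\big)\zeta_\pm=\OO(\mu^{1/2})$.
\end{lemma}

\begin{proof}
We take the minus sign; the other case is the same. Let $\tilde v$ be the Stein extension of $v_-$ to $\RR^2$, and extend $f_-$ as $(\p_t+\tilde v\cdot\nabla)\bar u_-$. Since $\tilde v$ transports $\omega1_{\Omega^-}$, we have $\p_{\bar x}f_-=\p_{\bar x}\tilde v\cdot\nabla\bar u_-$ in $\RR^2$. By (C2) and the product estimates,
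\[
\|\nabla f_-\|_{H^{s-1}}\ls\|\nabla u_-\|_\infty\|v\|_{H^s}+
\begin{cases}\|\nabla u_-\|_{C^r}\|v\|_{H^1}&\text{in the low range},\\
\|\nabla u_-\|_{H^{s-1}}\|\nabla v\|_\infty&\text{in the high range}.\end{cases}
\]
With \eqref{E:f}, this gives $\|f_-\circ z\|_{H^{s-1/2}}\ls\B\E$.

Let $b_-=V_--Y$ and $\mathcal D=\p_t+b_{-<}\p$. Then
\[
\mathcal D\zeta_-=P(\tau_<\mathcal D\bar u_-)+P\big((\mathcal D\tau_<)\bar u_-\big)+[b_{-<}\p,P](\tau_<\bar u_-).
\]
Up to the rescaling, $\mathcal D\bar u_-=f_--(b_--b_{-<})\bar u_-'$. So the first term is $\OO(\mu^{1/2})$, by the bound on $f_-$ and \eqref{E:u}. The other two terms involve $u_-$ only at frequencies $\sim\mu$, multiplied by $\mathcal D\tau_<$ or $b_{-<}'$. In the low range these coefficients are $O(\mu^{1/2}\B)$ by \eqref{E:theta}, and the pieces of $u_-$ are $\OO_0(1)$. In the high range the coefficients are $O(\B^\sharp)$, and the pieces are $\OO_0(\mu^{1/2})$.
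\end{proof}

\noindent{\bf The equations.} Define the good unknown and two real coefficients by
\[
w=i\big(Pm-AU_<X-\rho_+\zeta_++\rho_-\zeta_-\big),\qquad b=(V-Y)_<,\qquad q=\rho_+\rho_-(\Gamma_<)^2 .
\]
Both $X$ and $w$ have positive frequencies $\sim\mu$. By Lemma \ref{L:rel},
\begin{equation}\label{E:w}
w=PU+\OO_0(1),\qquad w=PU+V_<X+\LL(\VV,\vt)+\OO(\mu^{-1}).
\end{equation}

\begin{proposition}\label{P:lin}
We have
\begin{align}
(\p_t+b\p)X&=\p w+\mu\LL(\VV,\vt)+\OO(1),\label{E:X}\\
(\p_t+b\p)w&=\p|D|X-q\p X+\mu\LL(\VV,\VV)+\OO(\mu^{1/2}).\label{E:W}
\end{align}
\end{proposition}

\begin{proof}
Equation \eqref{E:X} follows from \eqref{E:X0} and \eqref{E:w}. In the rest of the proof we drop the subscript $<$ from coefficients, and $\equiv$ means equality modulo $\mu\LL(\VV,\VV)+\OO(\mu^{1/2})$. A derivative of a coefficient times $X$ is $\OO(\mu^{1/2})$. So are $\mu\LL(\VV,\vt)$, $\mu\LL(m,Y)$ and $\mu\LL(Y,m)$, and all these remain so after multiplication by a coefficient.

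By \eqref{E:m}, \eqref{E:prod} and \eqref{E:aux},
\[
(\p_t-Y\p)Pm\equiv-\p^2X+mU\p X+AU\p PU-\sum_\pm\pm\rho_\pm V_\pm\p PV_\pm .
\]
By \eqref{E:fine}, \eqref{E:w} and the identity $\sum\rho_\pm V_\pm^2=V^2+q$,
\[
\sum_\pm\pm\rho_\pm V_\pm\p PV_\pm\equiv-iV\p w-iq\p X+mU\p X+\sum_\pm\pm\rho_\pm V_\pm\p\zeta_\pm .
\]
By \eqref{E:X0} and Lemma \ref{L:p},
\[
(\p_t-Y\p)(UX)\equiv U\p PU+(H\vt'')_<X\equiv U\p PU,
\]
since $(H\vt'')_<X=\mu\LL(|D|^{1/2}\vt,|D|^{1/2}\vt)$. Insert these three relations in the definition of $w$. The terms $mU\p X$ cancel, as do the terms $AU\p PU$. What remains is
\[
(\p_t+b\p)w\equiv-i\p^2X-q\p X-i\sum_\pm\pm\rho_\pm\big(\p_t+(V_\pm-Y)\p\big)\zeta_\pm .
\]
Lemma \ref{L:rot} completes the proof, because $-i\p=|D|$ on positive frequencies.
\end{proof}

The term $q\p X$ is the source of the Kelvin--Helmholtz instability. To diagonalize the principal part, put $a^\pm=a^\pm_\mu=X\pm|D|^{-1/2}w$. By \eqref{E:w}, $[|D|^{-1/2},b]\p w=\mu^{1/2}\LL(\VV,\VV)+\OO(1)$. Hence
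\begin{equation}\label{E:a}
(\p_t+b\p\mp i|D|^{3/2})a^\pm=\mp|D|^{-1/2}(q\p X)+\mu^{1/2}\LL(\VV,\VV)+\OO(1).
\end{equation}
By \eqref{E:Lbound}, the right side is $\OO(\mu^{1/2})$.

\section{Main Results}

\noindent{\bf The energy and the statements.} The energy at frequency $\mu$ is
\[
e_\mu=\tfrac12\big(\|a^+\|_2^2+\|a^-\|_2^2\big)-\int_\TT q\,\big||D|^{-1/2}X\big|^2d\alpha .
\]
After a cubic correction it yields an estimate that is linear in the highest norm.

\begin{proposition}\label{P:energy}
Suppose that (G) and (V) hold on $[t_0,t]$. In the low range,
\[
\E(t)\le C\,\E(t_0)\exp\Big(C\int_{t_0}^t\B\Big).
\]
In the high range the same bound holds with $\B^\sharp$ in place of $\B$.
\end{proposition}

\begin{theorem}\label{T:main}
Let $\frac54<s<2$, $s-1<r<1$ and $K>0$. For a solution of (E), (BC) on $[0,T)$, put
\[
\mathcal N(t)=\ca(S_t)+\ell+|\Omega_t^+|^{-1}+\|\vt\|_{H^s}+\|v\|_{H^s(\RR^2\smallsetminus S_t)}+\|\omega\|_{C^r(\RR^2\smallsetminus S_t)} .
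\]
There are $t^*>0$ and $C$, depending only on $s$, $r$, $K$ and $\rho_\pm$, such that $\mathcal N(0)\le K$ implies
\[
\mathcal N(t)\le C\qquad\text{for }0\le t<\min(T,t^*).
\]
On this interval the Lagrangian maps are bi-Lipschitz with constant $C$. Moreover, $\|\vt\|_{H^\sigma}+\|v\|_{H^\sigma}$ is bounded there in terms of its initial value, $\sigma$, and the same parameters.
\end{theorem}

\begin{theorem}\label{T:cont}
Suppose that a solution on $[0,T)$, $T<\infty$, satisfies
\[
\sup_{t<T}\big(\ca(S_t)+\|\kappa\|_{L^p}\big)+\int_0^T\|\kappa\|_{L^\infty}\,dt<\infty
\]
for some $p>4$. Then $\|\vt\|_{H^\sigma}+\|v\|_{H^\sigma}$ is bounded on $[0,T)$.
\end{theorem}

If the solution in Theorem \ref{T:cont} is smooth, it converges in every Sobolev space as $t\to T$, and the limiting curve is embedded. The local existence theorem of \cite{SZ2}, for data in $H^{3k/2+1}\times H^{3k/2}$, then continues it past $T$.

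The remaining ingredient is a dispersive estimate.

\begin{lemma}\label{L:disp}
In the low range, suppose that (G) and (V) hold on $[0,t_1)$ and that $\sup\E+\int_0^{t_1}\B\le M_1$. Then, with constants depending also on $M_1$,
\begin{equation}\label{E:disp}
\|a_\mu^\pm\|_{L^2_tL^\infty}\ls\mu^{1/4-s}(\log\mu)^{1/2},\qquad \int_0^{t_1}\B\ls t_1^{1/2}.
\end{equation}
If $s>\frac74$, then also $\int_0^{t_1}\B^\sharp\ls1$.
\end{lemma}

\begin{proof}
We treat $a=a^+$; for $a^-$, change the sign of $\eta^{1/2}$ below. Let $\psi=\frac A3\p^{-1}\Gamma_<$. Since $V=\frac A2\Gamma+\re R$, Lemmas \ref{L:R} and \ref{L:p} give
\[
b=\tfrac32\psi'+b_1,\qquad |\psi'|+|b_1|\ls1,\qquad |\psi_t|+|b_1'|+\mu^{-1/2}|\psi''|\ls\B .
\]
Regard periodic functions as functions on $\RR$. Fix a real $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|_2=1$. Fix a bump function $p(\eta)\ge0$ at scale $\eta\sim\mu$ that equals $1$ on the spectrum of $a$. Define
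\[
\phi=e^{i\eta\alpha+i\eta^{1/2}\psi(t,\alpha)}\mu^{1/4}\chi\big(\mu^{1/2}(\alpha-y_t)\big),\qquad y_t=y-\tfrac32\eta^{1/2}t,\qquad \mathsf c(t,y,\eta)=\int_\RR a\bar\phi\,d\alpha .
\]
We measure $\mathsf c$ in $\mathcal H=L^2(\TT\times\RR,\,p\,dy\,d\eta)$.

For $|\alpha-\tilde\alpha|\le2\mu^{-1/2}$, three integrations by parts in $\eta$ give
\[
\frac1{2\pi}\int p\,e^{i\eta(\alpha-\tilde\alpha)+i\eta^{1/2}(\psi(\alpha)-\psi(\tilde\alpha))}d\eta=\check p(\alpha-\tilde\alpha)+O\big(\mu^{1/2}(1+\mu|\alpha-\tilde\alpha|)^{-2}\big).
\]
This has two consequences. First, by Schur's test, $\|\mathsf c\|_{\mathcal H}\ls\|a\|_2$. The same holds if $\chi$ is replaced by any bounded function of $(\alpha,y_t)$ with the same support; we call the resulting functions packets. Second, $\frac1{2\pi}\iint p\,\mathsf c\,\phi\,dy\,d\eta$ differs from $a$ by $O(\mu^{-1/2}\|a\|_\infty)$. For large $\mu$, therefore,
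\begin{equation}\label{E:recon}
\|a(t)\|_\infty\ls\sup_\alpha\,\big\langle|\mathsf c(t)|,\,1_{t,\alpha}\big\rangle_{\mathcal H},
\end{equation}
where $1_{t,\alpha}$ is $\mu^{1/4}$ times the indicator of the set $\operatorname{dist}_\TT(\alpha,y_t)\le\mu^{-1/2}$.

Replace $|D|^{3/2}$ by a multiplier $\Lambda$ that is supported at frequencies $\sim\mu$ and agrees with it near the support of $p$. Its kernel $k$ satisfies $\int|k(h)|h^2dh\ls\mu^{-1/2}$. Write $\phi=e^{i\eta\alpha}\phi_0$. By Taylor's formula,
\[
\Lambda\phi=e^{i\eta\alpha}\big(\eta^{3/2}\phi_0-\tfrac32i\eta^{1/2}\phi_0'\big)+\phi_1 .
\]
Here $\phi_1$ is a superposition, of total mass $O(\mu^{-1/2})$, of translates of $e^{i\eta\alpha}\phi_0''$ with unimodular factors depending on $\eta$. The choices of $\psi$ and $y_t$ cancel the leading terms, and leave
\begin{align*}
(\p_t+b\p-i\Lambda)\phi={}&i\big(\eta b_1(y_t)-\eta^{3/2}\big)\phi+i\eta\big(b_1(\alpha)-b_1(y_t)\big)\phi\\
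&+i\eta^{1/2}\psi_t\phi+be^{i\eta\alpha}\phi_0'-i\phi_1 .
\end{align*}
The first term only rotates the phase of $\mathsf c$. Each of the others is $O(\mu^{1/2}\B)$ times a packet or an average of translated packets, up to bounded factors depending on $\eta$. Also $|b'|\ls\mu^{1/2}\B$. By \eqref{E:a}, $\p_t|\mathsf c|$ is therefore $O(\mu^{1/2-s}\B)$ in $\mathcal H$.

Divide the time interval into $O(\mu^{1/2})$ intervals $I$ with $\int_I\B\le\mu^{-1/2}$. Then $|I|\le\mu^{-1/2}$, and $\mathsf c^*=\sup_I|\mathsf c|$ satisfies $\|\mathsf c^*\|_{\mathcal H}\ls\mu^{-s}$. For $t,\tilde t\in I$, the paths $y_t$ that pass near both $(t,\alpha)$ and $(\tilde t,\tilde\alpha)$ have $\eta$ in a set of measure $O(|t-\tilde t|^{-1})$. Hence
\[
\langle1_{t,\alpha},1_{\tilde t,\tilde\alpha}\rangle_{\mathcal H}\ls\min(\mu,|t-\tilde t|^{-1}).
\]
Let $\alpha=\alpha(t)$ be measurable. The $TT^*$ argument and Schur's test give
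\[
\int_I\langle\mathsf c^*,1_{t,\alpha(t)}\rangle_{\mathcal H}^2\,dt\ls\mu^{-2s}\log\mu .
\]
By \eqref{E:recon}, summing over $I$ proves the first bound in \eqref{E:disp}.

Finally, by the definition of $w$, Lemma \ref{L:R} and \eqref{E:u},
\[
\mu^{1/2}\|P\vt\|_\infty+\|P\Gamma\|_\infty\ls\mu^{1/2}\sum_\pm\|a^\pm\|_\infty+\mu^{-1-r}+\|P\re R\|_\infty .
\]
For $s>\frac54$, sum this with the weight $\mu^{1/2}$, using $\|R\|_{C^{3/4}}\ls1$. For $s>\frac74$, sum it with the weight $\mu$, using $\|R\|_{B^1}\ls\B$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{P:energy}.} We write $\mathcal R$ for any quantity bounded by $\B\mu^{-2s}c_\mu^2$.

\smallskip
\noindent{\it The shear term.} The first term on the right of \eqref{E:a} contributes
\[
-2\re\langle q\p X,|D|^{-1}w\rangle=2\re\langle qX,iw\rangle+\mathcal R
\]
to $\dot e_\mu$, because $|q'|\ls\mu^{1/2}\B$. By Lemma \ref{L:p}, $|q_t|\ls\mu\B$, and by \eqref{E:X}, $X_t-\p w=\OO(\mu)$. Hence
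\[
\frac d{dt}\int q\,\big||D|^{-1/2}X\big|^2=2\re\langle qX,iw\rangle+\mathcal R,
\]
and the two contributions cancel. The transport term contributes $\frac12\int b'|a^\pm|^2$, and $b'a^\pm=\mu^{1/2}\LL(\VV,\VV)+\OO(1)$ by \eqref{E:w}. Thus
\begin{equation}\label{E:cubic}
\dot e_\mu=\sum_\pm\mu^{1/2}\re\langle\LL(\VV,\VV),a^\pm\rangle+\mathcal R .
\end{equation}
In the high range $\|\VV\|_{B^1}\ls\B^\sharp$, so $\dot e_\mu=\mathcal R$, and we put $N_\mu=0$.

\smallskip
\noindent{\it The cubic terms in the low range.} Let $\fa=\vt+i|D|^{-1/2}m$, without its mean. By \eqref{E:theta}, \eqref{E:m} and Lemma \ref{L:R},
\begin{equation}\label{E:fa}
\|(\p_t-i|D|^{3/2})\fa_\lambda\|_\infty\ls\B,\qquad \|\fa_\lambda\|_\infty\ls\lambda^{-\gamma},\qquad \|\fa\|_{B^1}\ls\B .
\end{equation}
Up to an error $O(\B)$ in $B^1$, the first argument $\VV$ in \eqref{E:cubic} is a sum of multipliers of order $\frac12$ applied to $\fa$ and $\bar\fa$. Since $\zeta_\pm=\OO_0(1)$ in this range, \eqref{E:crude} and \eqref{E:w} show that the pieces of the second argument are sums of multipliers of order $\frac12$ applied to $a^\pm_{\lambda'}$ and their conjugates, up to $\OO_0(1)$. By \eqref{E:Lbound}, both errors contribute $\mathcal R$. We are left with sums
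\[
\sum_\lambda\lambda\min(\lambda,\mu)^{1/2}\re\langle L(\fa_\lambda,a_{\lambda'}),a_\mu\rangle,
\]
where we suppress the signs and the conjugates.

Under the linear flow, the symbol of each term is multiplied by $i$ times
\[
\Theta=\pm|\xi_1|^{3/2}\pm|\xi_2|^{3/2}\pm|\xi_1+\xi_2|^{3/2}.
\]
For $x\ge y>0$ we have $(x+y)^{3/2}-x^{3/2}-y^{3/2}\ge\frac12x^{1/2}y$. Hence, for all choices of signs,
\[
|\Theta|\gtrsim\min(\lambda,\mu)\max(\lambda,\mu)^{1/2}.
\]
A derivative of $\Theta$ in $\xi_1$, or in $\xi=\xi_1+\xi_2$, gains a factor $\lambda^{-1}$, or $\mu^{-1}$, relative to $|\Theta|$. Dividing the symbols by $i\Theta$ therefore produces a sum of the form
\[
N_\mu=\sum_\lambda(\lambda/\mu)^{1/2}\re\langle L(\fa_\lambda,a_{\lambda'}),a_\mu\rangle,
\]
whose derivative along the linear flow equals the cubic terms. By \eqref{E:fa},
\begin{equation}\label{E:N}
\sum_{\lambda\ls\mu}(\lambda/\mu)^{1/2}\|\fa_\lambda\|_\infty\ls\mu^{-1/2},\qquad |N_\mu|\le\mu^{-1/2-2s}c_\mu^2 .
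\end{equation}
We check that the rest of $\dot N_\mu$ is $\mathcal R$.

Let $\lambda\ls\mu$. The error in the equation for $\fa_\lambda$ gives the factor $\B\sum(\lambda/\mu)^{1/2}\ls\B$. The right side of \eqref{E:a} is $\OO(\mu^{1/2})$, and \eqref{E:N} compensates for the factor $\mu^{1/2}$. The coefficients $b$ at frequencies $\lambda'$ and $\mu$ differ by $O(\mu^{-1/2}\B)$, so we may use the same $b$ for both. In the two transport terms, use \eqref{E:kernel} and replace $b(\alpha-y_2)$ by $b(\alpha)$. They then combine into $b$ times the derivative of the product of the two high frequency factors. After an integration by parts, their total contribution is at most $\mu^{-2s}c_\mu^2$ times
\[
\sum_{\lambda\ls\mu}(\lambda/\mu)^{1/2}\big(\|b'\|_\infty+\lambda\|b\|_\infty\big)\|\fa_\lambda\|_\infty\ls\B .
\]

Let $\lambda\gg\mu$. We now count the transport term as a source, so that the source for $a_{\lambda'}$ is $\OO_0(\lambda)+\OO(\lambda^{1/2})$, and likewise for $a_\mu$. By \eqref{E:fa}, the total is at most
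\[
\B\mu^{-s}c_\mu\sum_{\lambda\gg\mu}(\lambda/\mu)^{1/2}\lambda^{-s}c_\lambda ,
\]
which is $\mathcal R$ because $s>\frac12$. We have shown, in both ranges, that $\frac d{dt}(e_\mu-N_\mu)=\mathcal R$.

\smallskip
\noindent{\it Summation.} Let $E=\sum_{\mu\ge\mu_0}\mu^{2s}(e_\mu-N_\mu)$. Then $|E|\ls\E^2$ and $E(t)\le E(t_0)+C\int_{t_0}^t\B\E^2$. Let $W=1+\|\omega\|_{H^{s-1}}+\|\omega\|_{C^r}$, omitting the last term in the high range. By \eqref{E:crude} and \eqref{E:w},
\[
P\Gamma=-2iw+\zeta_+-\zeta_-+\OO_0(1).
\]
By (C2), $\sum\mu^{2s-1}\|\zeta_\pm\|_2^2\ls W^2$ and $\|v\|_{H^s}\ls W+\|\Gamma\|_{H^{s-1/2}}+\|\vt\|_{H^s}$. Together with \eqref{E:N}, these give
\[
\E^2\le CE+C\mu_0^{-1/2}\E^2+C(\mu_0)W^2 .
\]
Fix $\mu_0$ so that the middle term can be absorbed. Then
\[
\E(t)^2\ls\E(t_0)^2+W(t)^2+\int_{t_0}^t\B\E^2 .
\]
In the low range, Lemma \ref{L:flow} bounds $W$, and Gronwall's inequality finishes the proof.

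In the high range, extend $\omega_\pm(t_0)$ and $v_\pm$ to $\RR^2$, and transport the extended vorticity $\tilde\omega$ by the extended velocity. The Kato--Ponce estimate \cite{KP} gives
\[
\frac d{dt}\|\tilde\omega\|_{H^{s-1}}\ls\|\nabla v\|_\infty\|\tilde\omega\|_{H^{s-1}}+\|\tilde\omega\|_\infty\|v\|_{H^s}.
\]
Apply Gronwall's inequality to the sum of $\E^2$ and the squares of these two norms. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T:main}.} Choose $\gamma$ with $\max(\frac34,s-1)<\gamma<\min(1,s-\frac12)$. We may decrease $r$ so that $r<\gamma$, since Lemma \ref{L:flow} will recover the original H\"older norm. By the Sobolev embedding, there is $M=M(K)$ such that (G) and (V) hold at $t=0$ with $M/4$ in place of $M$.

\smallskip
\noindent{\it The low norms.} Let $[0,t_1]$, $t_1\le1$, be an interval on which (G) and (V) hold and $\int\B\le1$. Proposition \ref{P:energy} gives $\E\le C$, and Lemma \ref{L:disp} then gives $\int_0^{t_1}\B\le Ct_1^{1/2}$. By \eqref{E:theta} and Lemma \ref{L:p}, $\vt$ and $\Gamma$ change by $O(t_1^{1/2})$ in $C^{-1}$. Interpolating with the bound on $\E$, they change by $O(t_1^c)$ in $C^\gamma$ and $C^\beta$ respectively, for some $c>0$. In particular, for small $t_1$ the chord-arc constant at most doubles.

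Thus there is $t^*=t^*(K)>0$ such that for $t_1\le t^*$ all three assumptions hold with strict inequality. By continuity they hold for all $t<\min(T,t^*)$. Proposition \ref{P:energy} and Lemma \ref{L:flow} now give the bounds on $\mathcal N$ and on the Lagrangian maps.

\smallskip
\noindent{\it The high norms.} This step uses only (G), (V) and $\int\B<\infty$. Choose $s_1,r_1$ with
\begin{equation}\label{E:s1}
\tfrac34<s_1-1<r_1<\gamma .
\end{equation}
The corresponding $\E(0)$ is controlled by the initial $H^\sigma$ norms, because $\omega(0)\in H^2$. Proposition \ref{P:energy} in the low range bounds this $\E$, and Lemma \ref{L:disp} bounds $\int\B^\sharp$. A bound on $\|\vt\|_{H^{s-1/4}}$ controls $\|\vt\|_{C^{s-3/4}}$. We may therefore apply Proposition \ref{P:energy} in the high range repeatedly, raising the exponent by at most $\frac14$ each time, until it reaches $\sigma$. \hfill$\square$

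\medskip
\noindent{\bf Proof of Theorem \ref{T:cont}.} We may assume $p<\infty$. Then (G) holds with $\gamma=1-\frac1p$. Constants may now depend on $T$. By the last step of the preceding proof, it suffices to prove (V) and $\int_0^T\B<\infty$.

\smallskip
\noindent{\it The velocity.} Fix $T'\in[T/2,T)$, and let $N=1+\sup_{[0,T']}\|\Gamma\|_{C^{1/4}}$. By Lemma \ref{L:R} and \eqref{E:theta}, the $C^{1/4}$ norms of $V_\pm$ and $U$, the $C^{3/4}$ norm of $U+Hm$, and the $C^\gamma$ norm of $Y$ are all $O(N)$. Equations \eqref{E:theta} and \eqref{E:m} give, in $L^\infty$,
\[
\p_t\vt_\lambda=-\ell^{-2}|D|(\ell m_\lambda)+O(N\lambda^{1/4}),\qquad \p_t(\ell m_\lambda)=O\big(\lambda\|\kappa_\lambda\|_\infty+\lambda N^2\big).
\]
Let $J\subset[0,T']$ be an interval of length $\delta$. Integrate the first equation against a nonnegative bump function on $J$, and use the second to control the variation of $\ell m_\lambda$ on $J$. Since $\Gamma=2m-2A\re R$, we obtain for $t\in J$
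\begin{equation}\label{E:avg}
\|\Gamma_\lambda(t)\|_\infty\ls\Big(\delta\lambda+\frac1{\delta\lambda^2}\Big)\frac1\delta\int_J\|\kappa_\lambda\|_\infty+\delta\lambda N^2+N\lambda^{-3/4}.
\end{equation}
Take $\delta=T'\lambda^{-3/2}/N$ and use $\|\kappa_\lambda\|_\infty\ls\lambda^{1-\gamma}$. This gives $\|\Gamma\|_{C^\beta}\ls N$. As $\beta>\frac14$, interpolation with \eqref{E:weak} gives $N\ls N^c$ for some $c<1$. Hence $N\ls1$, uniformly in $T'$, and (V) holds on $[0,T)$.

\smallskip
\noindent{\it The control parameter.} Let $\E$ correspond to the exponents \eqref{E:s1}. For $I=[t_0,t_1]\subset[0,T)$, put
\[
\mathcal M=\sup_I\E,\qquad \epsilon=\int_{t_0}^T(1+\|\kappa\|_\infty)\,dt .
\]
If $\lambda^{-3/2}\le|I|$, divide $I$ into intervals of length $\sim\lambda^{-3/2}$ and apply \eqref{E:avg} on each. This gives
\[
\int_I\big(\lambda\|\vt_\lambda\|_\infty+\lambda^{1/2}\|\Gamma_\lambda\|_\infty\big)dt\ls\epsilon .
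\]
The frequencies with $\lambda^{-3/2}>|I|$ contribute $O(1)$ in total, by (G) and (V). So do the frequencies $\lambda>\mathcal M^4$, because $\E$ controls $\|\vt\|_{C^{5/4}}+\|\Gamma\|_{C^{3/4}}$. Therefore
\[
\int_I\B\le C+C\epsilon\log(e+\mathcal M).
\]
By Proposition \ref{P:energy}, $\mathcal M\le C\E(t_0)(e+\mathcal M)^{C\epsilon}$, with $C$ independent of $I$. Choose $t_0$ so close to $T$ that $C\epsilon\le\frac12$. Then $\mathcal M$ is bounded uniformly in $t_1$, and so is $\int_I\B$. \hfill$\square$

\medskip
\noindent{\bf Notation}

\noindent $z,\ell,\tau,\vt$: the parametrization of $S_t$, its speed, its unit tangent, and the periodic part of the tangent angle.\\
$V_\pm,U,Y$: the tangential and normal velocities of the fluids, and the tangential velocity of $z$.\\
$\Gamma,m,V$: the sheet strength, the jump of tangential momentum, and the mean tangential velocity.\\
$u_\pm$: the Biot--Savart fields of the vorticity in $\Omega^\pm_t$.\\
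$\C,\K$: the Cauchy integral and the smoothing part of its trace.\\
$\E,\B,\B^\sharp$: the Sobolev norm and the two control parameters.\\
$X,w,a^\pm$: the unknowns at frequency $\mu$.\\
$\LL,\OO_0,\OO$: the bilinear terms and the two classes of errors.

\end{document}
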